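\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\sdn}{\mathord{\Downarrow}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\Unc}{\mathsf{Unc}}
\newcommand{\Qfin}{Q_{\mathsf{fin}}}
\newcommand{\Qcnt}{Q_{\mathsf{cnt}}}
\newcommand{\Qall}{Q_{\mathsf{all}}}
\newcommand{\cell}{\mathsf{Cell}}
\newcommand{\unit}[1]{\mathbf{1}_{#1}}
\newcommand{\nexp}{\textsf{NEXPTIME}}

\title{Quantitative Stackelberg-Pareto Synthesis}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Logic and verification}
\keywords{Stackelberg games, Pareto-optimality, rational synthesis, mean-payoff, discounted sum, weighted reachability}

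\begin{document}
\maketitle

\begin{abstract}
We consider games on graphs in which Player~$0$ commits to a strategy and Player~$1$, who has several objectives, answers with any play whose payoff is Pareto-optimal for him. The Stackelberg-Pareto Synthesis problem asks for a commitment that wins against all such answers. Bruy\`ere, Raskin and Tamines solved it for reachability and parity objectives and left quantitative objectives open. We settle it for three classical quantitative payoffs. For mean-payoff objectives, deciding whether Player~$0$ can exceed a threshold is \nexp-complete, and his optimal value is computable. This holds although a solution may need infinite memory and a continuum of Pareto-optimal payoffs. For discounted-sum objectives and for weighted reachability objectives, the problem is undecidable as soon as Player~$1$ has three objectives.
\end{abstract}

\section{Introduction}

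In \emph{reactive synthesis}, a controller is obtained as a winning strategy in a game played on a graph against its environment~\cite{PR89}. The game is traditionally zero-sum, so the controller must be correct even against behaviors that no actual environment has a reason to adopt. \emph{Rational synthesis}~\cite{FKL10,KPV16} gives the environment goals of its own and requires correctness only when these goals are pursued.

Bruy\`ere, Raskin and Tamines~\cite{BRT21} proposed a model for environments that weigh several goals against each other. The \emph{leader}, Player~$0$, announces a strategy. The \emph{follower}, Player~$1$, then selects a play whose vector of payoffs is Pareto-optimal among the plays that remain possible. The \emph{Stackelberg-Pareto Synthesis problem} (SPS problem) asks whether the leader can make sure that he wins every such play. It is \nexp-complete for most $\omega$-regular objectives~\cite{BRT21,BFRT24}.

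The goals that an environment trades off are typically quantities, such as throughput, delay and consumption. The conclusion of~\cite{BRT21} therefore asks about quantitative objectives, and about mean-payoff in particular. The known algorithms rest on the finiteness of the Pareto front: they keep one \emph{witness} play for each optimal payoff and build a finite-memory strategy around the witnesses. With mean-payoff objectives, the front can be a continuum and finite memory is not enough. Moreover, punishing a deviation from the witnesses is a zero-sum game whose objective combines many mean-payoff constraints, and games with Boolean combinations of such constraints are undecidable in general~\cite{Vel15}.

\subparagraph*{Contributions.}
We determine the status of the SPS problem for mean-payoff, discounted-sum and weighted reachability objectives.

First, we prove that the problem is \nexp-complete for mean-payoff objectives (Theorems~\ref{thm:member} and~\ref{thm:hard}). The objective of the leader is to obtain a mean-payoff above a given threshold, or alternatively a parity objective. His optimal value is computable (Corollary~\ref{cor:value}). Since Pareto-optimal plays need not exist, a strategy may be a solution vacuously. We therefore also treat \emph{strong} solutions, in which every lost play is dominated by a won play, and obtain the same results for them.

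The algorithm rests on two structure theorems. The first one says that there is no trade-off in punishment: once the leader has fixed the set of vertices that he lets the play visit, there is a \emph{least} downward closed set of payoffs to which he can confine the plays that he loses (Theorem~\ref{thm:punish}). The second one describes the sets of payoffs that a leader can offer to the follower (Theorem~\ref{thm:menu}). They are governed by a tree of exponential size, which determines for each strongly connected part of the arena whether it contributes finitely, countably or uncountably many payoffs. A compactness argument then turns the quantification over these sets into linear arithmetic.

Second, we prove that the problem is undecidable for weighted reachability objectives (Theorem~\ref{thm:reach}), which answers a question left open in~\cite[Table~1]{BGR24}, and for discounted-sum objectives with any fixed discount factor (Theorem~\ref{thm:disc}). In both cases three objectives for the follower suffice, and the leader only has to satisfy a reachability condition.

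\subparagraph*{Related Work.}
To our knowledge, the only quantitative case of the SPS problem known to be decidable with several objectives is weighted reachability with \emph{one} weight function common to all objectives, which is \nexp-complete~\cite{BBR23}. With several weight functions, undecidability was known when negative weights are allowed, because the underlying zero-sum games are then undecidable~\cite{BGR24}. Our weights are nonnegative.

A follower with a single objective is studied in~\cite{FGR20,BGR21}. For mean-payoff, Filiot, Gentilini and Raskin~\cite{FGR20} show that one witness suffices, place the strict threshold problem in \textsf{NP}, and compute the value. For discounted sum, they draw a link with the target discounted-sum problem and solve a gap version. The possible absence of rational responses in mean-payoff games is discussed in~\cite{FGR20,BRB23}. Environments that play an equilibrium lead to different problems, see~\cite{CFGR16} for $\omega$-regular objectives and~\cite[Section~8.6]{Bri26} for quantitative ones. Adversarial rational synthesis is undecidable when preferences are arbitrary $\omega$-automatic relations given in the input~\cite{BFGR26}.

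Zero-sum games with conjunctions of mean-payoff constraints are solved in~\cite{VCDHRR15}, and their Pareto curves are computed in~\cite{BR15}. We borrow several ideas. The division of a strategy into witnesses and punishments comes from~\cite{BRT21,FGR20}, and the use of a bounded number of histories as a budget in a hardness proof comes from~\cite{BRT21}. The payoffs of a strongly connected graph are described in~\cite{CDEHR10}. Playing memoryless strategies in turn is used in~\cite{VCDHRR15}. Both undecidability proofs use an argument from the theory of lossy counter machines~\cite{May03}: a simulation in which each error consumes part of a finite budget is eventually exact.

\subparagraph*{Structure.}
Section~\ref{sec:prelim} contains the definitions. The two structure theorems are proved in Section~\ref{sec:structure} and used in Section~\ref{sec:complexity} to settle the mean-payoff case. Section~\ref{sec:undec} contains the undecidability results, and Section~\ref{sec:conclusion} lists the questions that remain.

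\section{Preliminaries and Quantitative SPS Problem}\label{sec:prelim}

We fix our notation and then state the problem for numerical payoffs.

\subsection{Preliminaries}

\subparagraph*{Game Arena.}
An \emph{arena} $G=(V,V_0,V_1,E,v_0)$ is a finite directed graph in which every vertex has an outgoing edge, with an initial vertex $v_0$ and a partition of $V$ into the vertices $V_0$ of Player~$0$ and $V_1$ of Player~$1$. We allow parallel edges for convenience. They can be subdivided in all our reductions.

\subparagraph*{Plays and Strategies.}
A \emph{path} is a sequence of consecutive edges. A \emph{play} is an infinite path from $v_0$ and a \emph{history} is a finite one. Two paths \emph{split} at $v$ if they have a common prefix that ends in $v$ and then take different edges. A \emph{strategy} of Player~$0$ assigns an outgoing edge to each finite path ending in $V_0$. It is \emph{memoryless} if this edge depends only on the last vertex. A path is \emph{consistent} with a strategy if it always takes the assigned edge.

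\subparagraph*{Payoffs.}
Each edge $e$ has a vector $w(e)=(w_0(e);w_1(e),\dots,w_t(e))$ of integer weights, written in binary. An infinite path $\rho=e_0e_1\dots$ receives a vector $\mu(\rho)=(\mu_0(\rho),\dots,\mu_t(\rho))$ in one of three ways.
\begin{itemize}
\item \emph{Mean-payoff:} $\mu_i(\rho)=\liminf_n\frac1n\sum_{k<n}w_i(e_k)$. We call the vectors $\frac1n\sum_{k<n}w(e_k)$ the \emph{averages} of $\rho$.
\item \emph{Discounted sum:} $\mu_i(\rho)=\sum_k\lambda^kw_i(e_k)$, for a rational $\lambda\in(0,1)$.
\item \emph{Weighted reachability:} weights are nonnegative and each $i$ has a target set of vertices. The $i$-th \emph{cost} is the sum of $w_i$ up to the first visit to this set, or $\infty$ if there is none. Then $\mu_i(\rho)$ is minus this cost.
\end{itemize}

\subparagraph*{Orders and Semilinear Sets.}
For $y=(y_0,\dots,y_t)$ we write $\bar y=(y_1,\dots,y_t)$. Vectors are compared componentwise, and $p<q$ means that $p\le q$ and $p\ne q$. In that case $q$ \emph{dominates} $p$. For a set $S$ of vectors, let
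\[
\dn S=\{p\mid \exists q\in S,\ p\le q\},\qquad \sdn S=\{p\mid\exists q\in S,\ p<q\}.
\]
Both sets are downward closed. A subset of $\R^d$ is \emph{semilinear} if it is defined by a Boolean combination of linear inequalities with real coefficients. Such sets are closed under first-order definitions. Each of them is a finite union of convex sets and a countable union of compact sets.

\subsection{Stackelberg-Pareto Synthesis Problem}

An \emph{SP game} consists of a weighted arena, one of the three payoff functions, and a rational threshold $c$. The \emph{payoff} of $\rho$ for Player~$1$ is $\pay(\rho)=(\mu_1(\rho),\dots,\mu_t(\rho))$. The path $\rho$ is \emph{won} if $\mu_0(\rho)>c$ and \emph{lost} otherwise. The threshold is strict, as in~\cite{FGR20}. In mean-payoff SP games we also allow Player~$0$ to have a \emph{parity} objective instead: edges carry integer priorities, and $\rho$ is won if the least priority seen infinitely often is even.

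\begin{definition}\label{def:sps}
A strategy $\sigma_0$ of Player~$0$ is a \emph{solution} if the payoff of every lost play consistent with $\sigma_0$ is dominated by the payoff of some play consistent with $\sigma_0$. It is a \emph{strong solution} if the latter play can always be chosen won. The \emph{(strong) SPS problem} is to decide whether a given SP game has a (strong) solution.
\end{definition}

Thus $\sigma_0$ is a solution exactly when all its Pareto-optimal plays are won, which is the definition of~\cite{BRT21}. The two notions agree when there are finitely many payoffs.

\begin{example}\label{ex:three}
The following mean-payoff games, with $c=0$, show three difficulties that do not arise with $\omega$-regular objectives.

\emph{Infinite memory.} Player~$1$ moves either to a vertex with the single loop $(1;1,1)$, or to a vertex of Player~$0$ with the loops $(0;3,0)$ and $(0;0,3)$. In the second case a finite-memory strategy produces a lost play whose two payoffs sum to $3$, and this play is Pareto-optimal. By alternating the loops in rapidly growing blocks, Player~$0$ produces the payoff $(0,0)$ and obtains a strong solution.

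\emph{Uncountably many witnesses.} Player~$1$ moves to one of two vertices of his own. The first has the loops $(0;1,0,0)$ and $(0;0,1,0)$, and the second has the loops $(1;1,0,1)$ and $(1;0,1,1)$. The only strategy of Player~$0$ is a strong solution. However, each lost payoff $(s,1-s,0)$ with $s\in[0,1]$ is dominated only by $(s,1-s,1)$.

\emph{No optimal response}~\cite{FGR20}. Player~$1$ takes a loop $(0;0)$ as often as he likes, and may then move to a vertex of Player~$0$ with the loops $(0;0)$ and $(0;1)$. If he moves after $n$ turns, Player~$0$ gives him the payoff $n/(n+1)$. Every play is lost and none is Pareto-optimal, so this is a solution that is not strong.
\end{example}

\section{Punishments and Menus in Mean-Payoff SP Games}\label{sec:structure}

In this section we fix a mean-payoff SP game and analyze the two parts of a solution: the plays that Player~$0$ offers, and his behavior after Player~$1$ has declined all of them. We use throughout that $\mu(\rho)$, and whether $\rho$ is won, do not depend on finite prefixes.

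\subsection{Cores and Menus}

\subparagraph*{Cores and Types.}
A \emph{core} is a nonempty strongly connected set of edges, and a \emph{component} is a maximal core. The edges that an infinite path $\rho$ takes infinitely often form a core $I$, and we call $(I,\mu(\rho))$ the \emph{type} of $\rho$. The type determines whether $\rho$ is won, so we also call a pair $(I,y)$ won or lost.

Let $P_I\subseteq\R^{t+1}$ be the convex hull of the mean weights of the simple cycles of $I$. Equivalently, $P_I$ is the set of vectors $\sum_ef_ew(e)$ where $f$ is a nonnegative circulation on $I$ with $\sum_ef_e=1$. Let
\[
A_I=\{y\in\R^{t+1}\mid \text{for each }j\in\{0,\dots,t\}\text{ there is }x\in P_I\text{ with }x\ge y\text{ and }x_j=y_j\}.
\]
This set is convex by its definition. It consists of the componentwise minima of $t+1$ points of $P_I$.

\subparagraph*{Menus and Forks.}
A \emph{menu} from a vertex $v$ is a nonempty set $M$ of infinite paths from $v$ with two properties. Any two distinct members split at a vertex of Player~$1$. Moreover $M$ is \emph{closed}: it contains every path all of whose finite prefixes are prefixes of members of $M$. For instance, the plays consistent with a strategy form a menu.

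A \emph{fork} of a core $I$ is an edge $e$ whose source belongs to Player~$1$ and has another outgoing edge $e'\ne e$ in $I$. The core is \emph{rich} if it contains one of its forks. A core is \emph{reachable through} $e$ if it is reachable from the target of $e$.

Parts (a) and (b) of the next lemma are essentially in~\cite{CDEHR10}. Part (c) says that in a rich core Player~$1$ can name a real vector, one bit at a time, without affecting the averages.

\begin{lemma}\label{lem:core}
Let $I$ be a core.
\begin{enumerate}[(a)]
\item If $\rho$ has core $I$, then the accumulation points of its averages lie in $P_I$, and $\mu(\rho)\in A_I$.
\item For $y\in A_I$, there is a path of type $(I,y)$ inside $I$ from each vertex of $I$. If $y\in P_I$, its averages can be made to converge to $y$.
\item If $I$ is rich and $K\subseteq A_I$ is compact and nonempty, then from each vertex of $I$ there is a menu inside $I$ whose set of types is $\{I\}\times K$.
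\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Up to a bounded number of edges, each prefix of $\rho$ decomposes into simple cycles of $I$. Hence the accumulation points lie in $P_I$. All of them are at least $\mu(\rho)$, and each coordinate of $\mu(\rho)$ is attained by one of them. This proves (a).

For (b) and (c), it suffices to start from one vertex $u$ of $I$. The mean weights of the cycles at $u$ that use exactly the edges of $I$ are dense in $P_I$. Fix a finite set $\Gamma_n$ of such cycles whose mean weights come within $1/n$ of every point of $P_I$, and let $\ell_n\ge|I|$ bound their lengths.

Given points $z_1,z_2,\ldots\in P_I$ and possibly empty cycles $\beta_1,\beta_2,\dots$ of $I$ at $u$, each of length at most $|I|$, we build a path in stages. Stage $n$ first follows $\beta_n$, which brings the total length to some $L$. It then repeats the first cycle of $\Gamma_n$ whose mean weight is within $1/n$ of $z_n$, until at least $n(L+\ell_{n+1})$ further edges have been taken. The path has core $I$. Its average is within $O(1/n)$ of $z_n$ at the end of stage $n$, and within $O(1/n)$ of the segment $[z_n,z_{n+1}]$ during stage $n+1$. Suppose that, for each $j\in\{0,\dots,t\}$, the points $z_n$ with $n\equiv j \pmod{t+1}$ converge to some $x^j$. Then the path has type $(I,\min(x^0,\dots,x^t))$, and its averages converge if all $x^j$ are equal. This proves (b).

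For (c), choose $u\in V_1$ with two outgoing edges in $I$, and simple cycles $\beta^0,\beta^1$ of $I$ that start with them. The set $\hat K$ of tuples in $P_I^{t+1}$ whose minimum lies in $K$ is compact and nonempty. So there is a continuous surjection $\varphi\colon\{0,1\}^\omega\to\hat K$. For $b\in\{0,1\}^\omega$, let $\rho_b$ be the path built with $\beta_n=\beta^{b_n}$ and with $z_n$ the entry of index $n\bmod(t+1)$ of $\varphi(b_1\dots b_n0^\omega)$. By continuity, $\rho_b$ has type $(I,\min\varphi(b))$. Its first $n$ stages depend only on $b_1\dots b_n$. Hence distinct paths $\rho_b$ split at $u$, and the set of all $\rho_b$ is closed, being a continuous image of a compact space.
\end{proof}

\subsection{Optimal Punishment}

A \emph{domain} is a set $X\subseteq V$ that contains $v_0$, all successors of its vertices in $V_1$, and at least one successor of each of its vertices in $V_0$. We write $G[X]$ for the induced arena. For a memoryless strategy $\tau$ of Player~$0$ in $G[X]$, let $G[X,\tau]$ be the graph in which Player~$0$ keeps only the edges chosen by $\tau$. Define
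\[
F_\tau=\dn\{\bar x\mid I\text{ is a core of }G[X,\tau],\ x\in P_I,\ (I,x)\text{ is lost}\},\qquad F_X=\bigcap_\tau F_\tau .
\]
Each $F_\tau$ is the downward closure of a compact set, and is therefore closed. We say that Player~$0$ \emph{enforces} $D\subseteq\R^t$ in $X$ if, from each vertex of $X$, he has a strategy in $G[X]$ under which every infinite path is won or has its payoff in $D$.

\begin{theorem}\label{thm:punish}
Player~$0$ enforces a downward closed set $D$ in $X$ if and only if $F_X\subseteq D$.
\end{theorem}

No regularity is assumed on $D$. The proof uses a theorem of Kopczy\'nski~\cite{Kop06}. Call a prefix-independent set $L\subseteq E^\omega$ \emph{shuffle-closed} if, for all nonempty finite words $u_1,u_2,\dots$, it contains $u_1u_2u_3\dots$ whenever it contains $u_1u_3\dots$ and $u_2u_4\dots$. The theorem states that on a finite arena, a player who wants to avoid such a set has a memoryless strategy that succeeds from every vertex from which he can avoid it at all.

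\begin{proof}[Proof of Theorem~\ref{thm:punish}]
We first show that Player~$0$ enforces $F_X$. Let $\tau_1,\tau_2,\dots$ list every memoryless strategy infinitely often. In phase $k$, which lasts at least one step, Player~$0$ follows $\tau_k$ until the average $x$ of the whole path so far is such that $\bar x$ is within $1/k$ of $F_{\tau_k}$. Let $\rho$ be a resulting path.

Suppose that phase $k$ never ends. Then the core $I$ of $\rho$ lies in $G[X,\tau_k]$. Take an accumulation point $x\in P_I$ of the averages with $x_0=\mu_0(\rho)$. If $\rho$ were lost, then $(I,x)$ would be lost, so $\bar x\in F_{\tau_k}$ and the phase would have ended. Hence $\rho$ is won. Suppose instead that all phases end. Since $F_\tau$ is closed, for each $\tau$ some accumulation point $x$ satisfies $\bar x\in F_\tau$. As $\pay(\rho)\le\bar x$, we get $\pay(\rho)\in F_\tau$ for all $\tau$, that is, $\pay(\rho)\in F_X$.

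Conversely, suppose that Player~$0$ enforces $D$ and that $p\in F_X\setminus D$. Let $L$ be the set of words $\rho\in E^\omega$ such that $\pay(\rho)\ge p$ and the limit \emph{superior} of the averages of $w_0$ is at most $c$. For a parity objective, replace the second condition by the condition that $\rho$ is lost. The set $L$ is shuffle-closed. Indeed, an average of a shuffle is a convex combination of averages of longer and longer prefixes of the two words, and the recurring priorities of a shuffle are those of the two words together.

Every path in $L$ is lost and has its payoff outside $D$. So Player~$0$ can avoid $L$ from every vertex of $G[X]$, and some memoryless $\tau$ does so. But $p\in F_\tau$ gives a core $I$ of $G[X,\tau]$ and a point $x\in P_I$ such that $(I,x)$ is lost and $\bar x\ge p$. By Lemma~\ref{lem:core}(b), some path inside $I$ has core $I$ and averages converging to $x$. It is consistent with $\tau$ and belongs to $L$, a contradiction.
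\end{proof}

It follows that Player~$0$ only has to offer a menu that dominates $F_X$ and its own lost plays.

\begin{lemma}\label{lem:reduce}
There is a solution if and only if there are a domain $X$ and a menu $M$ from $v_0$ in $G[X]$ such that
\begin{equation}\label{eq:menu}
F_X\cup\{\pay(\rho)\mid\rho\in M\text{ is lost}\}\ \subseteq\ \sdn\{\pay(\rho)\mid\rho\in M\}.
\end{equation}
The same holds for strong solutions, with only the won plays of $M$ on the right-hand side.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Given a solution, let $M$ be its set of consistent plays, $X$ the set of vertices that they visit, and $D$ the right-hand side of~\eqref{eq:menu}. The lost plays of $M$ have their payoffs in $D$. By continuing the solution after a consistent history that ends in a given vertex, Player~$0$ enforces $D$ in $X$. Hence $F_X\subseteq D$ by Theorem~\ref{thm:punish}.

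Conversely, let Player~$0$ follow $M$ while the history is a prefix of a member of $M$. His move is well defined because members split only in $V_1$. If Player~$1$ leaves these prefixes, the play is still in $X$, and Player~$0$ switches to a strategy that enforces $F_X$. All members of $M$ are consistent with this strategy. As $M$ is closed, every other consistent play is won or has its payoff in $F_X$. We conclude by~\eqref{eq:menu}. Both directions apply unchanged to strong solutions.
\end{proof}

\subsection{Shape of Menus}

We now fix a domain $X$. Paths, cores, forks and reachability all refer to $G[X]$.

\subparagraph*{Intuition.}
Player~$0$ can offer several plays only where Player~$1$ has a choice. A play that crosses a component can be made to pass by one of its forks any finite number of times, and each passage lets Player~$0$ make a new offer. A play that stays in a core can pass by one of its forks infinitely often. A rich core carries a continuum of offers. We show that, apart from these three sources, a menu has only exponentially many plays.

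\subparagraph*{Skeletons.}
A \emph{skeleton} $B$ is a nonempty finite set of histories, any two of which split at a vertex of Player~$1$, together with a core $I_h$ through the last vertex of each $h\in B$. It is \emph{small} if it has at most $k=2^{|E|+1}+|V|$ histories, each of length at most $k|V|$. A \emph{labelling} of $B$ chooses a point $y^h\in A_{I_h}$ for each $h\in B$. The skeleton determines three sets of cores $\Unc\subseteq\Cnt\subseteq\Fin$:
\begin{itemize}
\item $\Fin$ contains the cores reachable through a fork of a component visited by some $h\in B$;
\item $\Cnt$ contains the cores reachable through a fork of some $I_h$;
\item $\Unc$ contains the cores $I_h$ that are rich.
\end{itemize}
A family of sets $S_I\subseteq A_I$, indexed by the cores, is \emph{admissible} if $S_I$ is empty for $I\notin\Fin$, finite for $I\notin\Cnt$, and countable for $I\notin\Unc$. We consider sets of types of the form
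\begin{equation}\label{eq:types}
\{(I_h,y^h)\mid h\in B\}\ \cup\ \bigcup_I\ \{I\}\times S_I .
\end{equation}

\begin{theorem}\label{thm:menu}
\begin{enumerate}[(a)]
\item The set of types of every menu from $v_0$ has the form~\eqref{eq:types} for some small skeleton, some labelling and some admissible family.
\item Given a skeleton, a labelling, and an admissible family in which each $S_I$ is a countable union of compact sets, some menu from $v_0$ has the set of types~\eqref{eq:types}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:menu}(a)]
Let $M$ be a menu. Call a play \emph{plain} if it takes no fork of any component. Two plain plays of $M$ split at a vertex $u\in V_1$. If $u$ were on a cycle, one of the two edges that they take would be a fork of the component of $u$. So each play visits $u$ only once, and the two plays use different sets of edges. Hence $M$ has at most $2^{|E|}$ plain plays.

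Let $M_0\subseteq M$ consist of the plain plays, one play visiting each component that $M$ visits, and one play with each core that occurs in $M$. Then $|M_0|\le k$. Cut these plays at a common depth, after all their splits and after each has started to use only the edges of its core. This gives a finite tree. In each maximal unbranched segment of the tree, keep the first edge and erase the cycles from the rest. This preserves the splits, the last vertices and the components visited, and it leaves at most $|V|$ edges per segment. We obtain a small skeleton $B$, where $(I_h,y^h)$ is the type of the play from which $h$ comes. Let $S_I$ be the set of vectors $\mu(\rho)$ for the plays $\rho\in M\setminus M_0$ with core $I$. It remains to check that this family is admissible.

If $S_I\ne\emptyset$, some play with core $I$ takes a fork of a component. This component is visited by $M$, hence by $B$. So $I\in\Fin$.

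If $S_I$ is infinite, then infinitely many plays of $M$ have core $I$. By compactness they accumulate at some $\rho\in M$, and the core of $\rho$ is $I_h$ for some $h\in B$. One of them splits from $\rho$ after $\rho$ has started to use only edges of $I_h$. The edge that it takes there is a fork of $I_h$. So $I\in\Cnt$.

If $I$ is not rich, two plays of $M$ that stay in $I$ after a common prefix cannot split, so only countably many plays have core $I$. Thus if $S_I$ is uncountable, then $I$ is rich. It is also one of the $I_h$, so $I\in\Unc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:menu}(b)]
Extend each $h\in B$, inside $I_h$, to a play $\rho_h$ of type $(I_h,y^h)$. These plays form a finite menu. Write each $S_I$ as a countable union of \emph{pieces}, which are nonempty compact sets if $I\in\Unc$ and distinct singletons otherwise. By Lemma~\ref{lem:core}, for each piece $K$ of $S_I$ there is a menu with set of types $\{I\}\times K$ from every vertex that can reach $I$.

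We assign to each piece of $S_I$ a prefix $g$ of some $\rho_h$, a core $J$ through the last vertex of $g$, and a fork $e$ of $J$ through which $I$ is reachable.
\begin{itemize}
\item If $I\in\Fin\setminus\Cnt$, we take for $J$ a suitable component visited by some $h$, and for $g$ a prefix of $h$. There are finitely many such pieces.
\item If $I\in\Cnt$, we take $J=I_h$ for a suitable $h$. The $n$-th such piece assigned to $h$ receives the prefix $g$ of $\rho_h$ of length $|h|+2^n$.
\end{itemize}
Let $e'\ne e$ be an edge of $J$ with the same source as $e$. Choose a cycle $\delta e'\delta'$ of $J$ at the last vertex of $g$, of length at most $2|V|$. In the tree of prefixes of the plays $\rho_h$, insert this cycle at $g$. After $\delta$, attach the edge $e$ followed by a menu for the piece. We do this for all pieces, inserting the cycles one after the other when several pieces share the same $g$.

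The resulting tree branches only at vertices of Player~$1$, so its infinite branches form a menu. A branch that enters an attached menu continues as a member of it, since that menu is closed. Any other branch is a play $\rho_h$ in which $O(\log n)$ edges have been inserted among the first $n$, all but finitely many of them from $I_h$. Such insertions do not change the type. So the set of types is~\eqref{eq:types}.
\end{proof}

\section{Complexity Class of the Mean-Payoff SPS Problem}\label{sec:complexity}

We now prove that both versions of the problem are \nexp-complete for mean-payoff SP games, whether Player~$0$ has a threshold objective or a parity objective.

\subsection{\textsf{NEXPTIME}-Membership}

\begin{theorem}\label{thm:member}
The SPS problem and the strong SPS problem are in \nexp{} for mean-payoff SP games.
\end{theorem}

The algorithm guesses a domain and a small skeleton. We first state what is left to check as a covering problem in $\R^t$, and then express this problem in linear arithmetic.

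\subparagraph*{Useful Offers.}
A play can serve to dominate others if it is won. If the solution need not be strong, it can also serve if it starts an infinite ascending chain, as in Example~\ref{ex:three}. For a core $I$, let
\[
W_I=\{\bar y\mid y\in A_I,\ (I,y)\text{ is won}\},\qquad
N_I=\{\bar y\mid y\in A_I,\ \bar y<\bar z\text{ for some }z\in A_I\}.
\]
For the strong SPS problem we set $N_I=\emptyset$ instead. Given a domain $X$ and a labelled skeleton $B$ in $G[X]$, define
\begin{gather*}
\Qfin=\bigcup_{I\in\Fin}W_I,\qquad \Qcnt=\bigcup_{I\in\Cnt}(W_I\cup N_I),\\
\Qall=\{\bar y^h\mid(I_h,y^h)\text{ is won}\}\cup\bigcup_{I\in\Unc}(W_I\cup N_I).
\end{gather*}
Player~$0$ can offer finitely many points of $\Qfin$, countably many points of $\Qcnt$, and all of $\Qall$. Let $m$ be the largest absolute value of a weight. The payoffs that $\Qall$ leaves to be dominated are
\[
Y=\Big(\big(F_X\cap[-m,m]^t\big)\cup\{\bar y^h\mid(I_h,y^h)\text{ is lost}\}\Big)\setminus\sdn\Qall .
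\]
Nothing is lost by restricting $F_X$ to the cube. Each $F_\tau$ is generated by points of the cube, so a point of $F_X$ stays in $F_X$ when its coordinates below $-m$ are raised to $-m$.

\begin{proposition}\label{prop:cover}
There is a (strong) solution if and only if, for some domain and some labelled small skeleton, there are a finite set $S\subseteq\Qfin$ and a countable set $T\subseteq\Qcnt$ such that $Y\subseteq\sdn(S\cup T)$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Given a solution, take $X$ and $M$ from Lemma~\ref{lem:reduce}, and write the types of $M$ as in Theorem~\ref{thm:menu}(a). Let $\bar S_I=\{\bar y\mid y\in S_I\}$ and
\[
S=\bigcup_{I\notin\Cnt}\bar S_I\cap W_I,\qquad T=\bigcup_{I\in\Cnt\setminus\Unc}\bar S_I\cap(W_I\cup N_I).
\]
Then $S\subseteq\Qfin$ is finite and $T\subseteq\Qcnt$ is countable. The payoff of every won play of $M$ lies in $\Qall\cup S\cup T$.

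Let $p\in Y$. By~\eqref{eq:menu}, $p$ is dominated by the payoff of a play of $M$. If that play is lost, its payoff is dominated in turn, and so on. Either we reach a won play, which we can do at once for a strong solution, or we obtain an infinite ascending chain. In the latter case infinitely many members of the chain lie in the same $\bar S_I$. Then $I\in\Cnt$, and these members lie in $N_I$. In both cases $p\in\sdn(\Qall\cup S\cup T)$. As $p\notin\sdn\Qall$, we have $p\in\sdn(S\cup T)$.

Conversely, suppose that $S$ and $T$ are given. We build an admissible family. For $I\in\Unc$, start with the semilinear set
\[
S_I=\{y\in A_I\mid(I,y)\text{ is won or }\bar y\in N_I\},
\]
and for the other cores start with $S_I=\emptyset$. For each point $p$ of $S$ (resp.\ $T$), choose a core $I$ that witnesses its membership in $\Qfin$ (resp.\ $\Qcnt$). If $p\in W_I$, add to $S_I$ a point $y\in A_I$ with $\bar y=p$ and $(I,y)$ won. Otherwise $I\in\Cnt$ and $p=\bar y<\bar z$ for some $y,z\in A_I$. We then add the points $z-(z-y)/n$ for $n\ge1$, which lie in $A_I$ by convexity.

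The family is admissible and consists of countable unions of compact sets. Let $M$ be the menu given by Theorem~\ref{thm:menu}(b). Its payoffs include $\Qall\cup S\cup T$, so they dominate $F_X$ and the lost labels. Consider a lost pair $(I,y)$ with $y\in S_I$. If $y$ was added as part of a chain, it is dominated by the next point of the chain. Otherwise $I\in\Unc$ and $\bar y<\bar z$ for some $z\in A_I$, and then $(y+z)/2$ belongs to $S_I$ and dominates it. Hence~\eqref{eq:menu} holds. In the strong case, all points of the sets $S_I$ are won and all of $\Qall\cup S\cup T$ is realized by won plays, so the strong form of~\eqref{eq:menu} holds.
\end{proof}

\subparagraph*{A Local Criterion.}
Proposition~\ref{prop:cover} still quantifies over a finite set of unknown size and over a countable set. Compactness does not apply directly, because the sets $\sdn\{q\}$ are not open and $Y$ is not closed. We therefore split each small cube according to signs. For $a\in\R^t$, $s\in\{-1,0,1\}^t$ and $\varepsilon>0$, let
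\[
\cell(a,s,\varepsilon)=\{p\in\R^t\mid |p_i-a_i|<\varepsilon\text{ and }\operatorname{sign}(p_i-a_i)=s_i\text{ for all }i\}.
\]
Write $p<_sq$ if $p<q$ and $p_i<q_i$ for every $i$ with $s_i\ne0$.

\begin{lemma}\label{lem:local}
Let $Y,\Qfin,\Qcnt\subseteq\R^t$ be semilinear, with $Y$ bounded. There are a finite $S\subseteq\Qfin$ and a countable $T\subseteq\Qcnt$ with $Y\subseteq\sdn(S\cup T)$ if and only if, for all $a$ and $s$, there is $\varepsilon>0$ such that one of the following holds:
\begin{enumerate}[(i)]
\item some $q\in\Qfin$ dominates every point of $\cell(a,s,\varepsilon)$;
\item for every $p\in Y\cap\cell(a,s,\varepsilon)$ there is $q\in\Qcnt$ with $p<_sq$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Suppose that the local condition holds. Both alternatives persist when $\varepsilon$ decreases, so for each $a$ one value of $\varepsilon$ works for all $s$. The $3^t$ cells at $a$ then form an open cube around $a$, and finitely many such cubes cover the closure of $Y$. It thus suffices to treat one cell. In case (i), one point of $\Qfin$ is enough. In case (ii), the set of points $p$ of the cell with $p<_sq$ is open in the cell for each $q$, because the coordinates with $s_i=0$ are constant there. These sets, for $q\in\Qcnt$, cover the part of $Y$ in the cell. By Lindel\"of's theorem, countably many of them do.

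Conversely, let $S$ and $T$ be given, and fix $a$ and $s$ for which (i) fails for every $\varepsilon$. For a fixed $q$ and small $\varepsilon$, the sign of each $p_i-q_i$ is constant on the cell, so $q$ dominates either all of the cell or none of it. As $S$ is finite, we can choose $\varepsilon$ such that the cell is disjoint from $\sdn S$.

Let $Z$ be the set of points $p\in Y\cap\cell(a,s,\varepsilon)$ that violate (ii). Each $p\in Z$ is dominated by some $q\in T$, and we must have $p_i=q_i$ for some $i$ with $s_i\ne0$. In particular $q_i\ne a_i$. So $Z$ is covered by countably many hyperplanes, none of which contains $a$. Now $Z$ is semilinear, hence a finite union of convex sets. A nonempty convex set covered by countably many hyperplanes lies in one of them, since it has positive measure in its affine hull. So finitely many of these hyperplanes cover $Z$. For a smaller $\varepsilon$ the cell meets none of them, and (ii) holds.
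\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:member}]
We guess a domain $X$ and a small skeleton $B$, and compute $\Fin$, $\Cnt$ and $\Unc$. By Proposition~\ref{prop:cover} and Lemma~\ref{lem:local}, it remains to decide whether some labelling satisfies the local condition.

We express that $(y^h)_{h\in B}$ is such a labelling by a first-order formula $\psi$ over $(\R,+,<)$ with rational coefficients. Membership in $P_I$ is expressed by quantifying over a circulation. The sets $A_I$, $W_I$, $N_I$, $F_X$, $\Qfin$, $\Qcnt$, $\Qall$ and $Y$, and then the local condition, are expressed by following their definitions. Cores, memoryless strategies, histories of $B$ and sign vectors are handled by explicit conjunctions and disjunctions. Thus $\psi$ has exponential length and exponentially many free variables. Its quantifiers come in blocks of polynomially many variables, and these blocks are nested to a constant depth.

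A block of $r$ quantifiers can be eliminated from a quantifier-free formula of length $L$ in time $L^{O(r)}$, whatever the number of free variables~\cite{FR75,Wei88}. Indeed, the method of test points replaces one existential quantifier by a disjunction of $O(L^2)$ substitution instances. Each instance has the same number of atoms, with coefficients longer by at most a constant factor. The next existential quantifier is then eliminated from each instance separately.

Eliminating the blocks from the inside out, we obtain in exponential time a quantifier-free formula equivalent to $\psi$. We test its satisfiability by guessing the sign of each linear form in it and solving a linear program. The whole procedure runs in nondeterministic exponential time.
\end{proof}

The \emph{(strong) value} of a weighted arena is the supremum of the thresholds $c$ for which the mean-payoff SP game has a (strong) solution.

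\begin{corollary}\label{cor:value}
The value and the strong value are computable. The strong value is rational, and the value is rational or $+\infty$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:value}]
The arguments above hold for every real $c$. Leave $c$ as a free variable of $\psi$, quantify the labels existentially, and take the disjunction over all domains and small skeletons. Quantifier elimination describes the set of suitable thresholds by rational inequalities. This set contains every $c<-m$. For strong solutions it contains no $c\ge m$, since a strong solution has a won play.
\end{proof}

\subsection{\textsf{NEXPTIME}-Hardness}

\begin{theorem}\label{thm:hard}
The SPS problem and the strong SPS problem are \nexp-hard for mean-payoff SP games, even with weights written in unary.
\end{theorem}

We reduce from the truth of \emph{dependency quantified Boolean formulas}, which is \nexp-complete~\cite{PRA01}. An instance is a CNF formula over variables $x_1,\dots,x_n,y_1,\dots,y_r$, without tautological clauses, together with sets $D_j\subseteq\{x_1,\dots,x_n\}$ for $1\le j\le r$. An assignment $\nu$ \emph{respects} a function $f_j\colon\{0,1\}^{D_j}\to\{0,1\}$ if $\nu(y_j)=f_j(\nu|_{D_j})$. The instance is true if there are functions $f_1,\dots,f_r$ such that every assignment that respects all of them satisfies the formula.

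\subparagraph*{Rings.}
Let $\ell=n+r$. Player~$1$ has one dimension for each literal, one \emph{tag} dimension for each $j\le r$, and a dimension $\star$. A \emph{ring} is a cycle of $\ell$ vertices, one per variable, all owned by the same player. The vertex of a variable $z$ is joined to the next vertex by one edge for each of its \emph{options}. An option $(\alpha,\beta)$ has weight $\ell\alpha$ in dimension $z$, weight $\ell\beta$ in dimension $\neg z$, and weight $0$ for the other literals. We use the options
\[
\mathit{true}=(3,0),\quad\mathit{false}=(0,3),\quad\mathit{mixed}=(2,2),\quad\mathit{none}=(0,0),\quad\mathit{all}=(3,3).
\]
In an accumulation point of the averages, the two coordinates of each variable thus form a convex combination of its options. There are three kinds of rings. Weights that are not mentioned are $0$.
\begin{itemize}
\item Each clause has a \emph{clause ring}, owned by Player~$1$. A variable of the clause has the single option, \emph{true} or \emph{false}, that falsifies its literal. The other variables have the options \emph{true}, \emph{false} and \emph{mixed}.
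\item Each $j$ has a \emph{query ring}, owned by Player~$1$. The variables of $D_j$ have the options \emph{true}, \emph{false} and \emph{mixed}, and the others have the option \emph{none}. Every edge has weight $1$ for tag $j$.
\item Each $j$ has an \emph{answer ring}, owned by Player~$0$. The variables of $D_j\cup\{y_j\}$ have the options \emph{true} and \emph{false}, and the others have the option \emph{all}. Every edge has weight $1$ for tag $j$ and for $\star$.
\end{itemize}
The initial vertex belongs to Player~$1$ and has an edge to each clause ring and each query ring. It also leads to answer ring $j$ through a chain of $|D_j|$ binary choices of Player~$1$. So exactly $2^{|D_j|}$ plays consistent with any given strategy end in that ring.

We set $w_0=1$ on the \emph{mixed} edges and in the answer rings, and $c=0$. For a parity objective, we give these edges priority $0$ and the others priority $1$.

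\subparagraph*{Pure Payoffs.}
A payoff is \emph{pure} if it is obtained in a ring of Player~$1$ by always taking, for each variable, the same option other than \emph{mixed}. The corresponding plays are lost and are consistent with every strategy. The pure payoffs of the clause rings encode the assignments that falsify the formula. Those of query ring $j$ encode the assignments of $D_j$. We say that a play \emph{covers} a vector $p$ if its payoff is at least $p$.

\begin{lemma}\label{lem:pure}
If every pure payoff is covered by a play that is consistent with $\sigma_0$ and ends in an answer ring, then $\sigma_0$ is a strong solution. Otherwise $\sigma_0$ is not a solution.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pure}]
A lost play $\rho$ ends in a ring of Player~$1$. Its edge frequencies have an accumulation point in which no \emph{mixed} edge is used, and the corresponding vector $p$ of Player~$1$ satisfies $\pay(\rho)\le p$. If $p$ is pure, then a play of an answer ring that covers $p$ is won, and it dominates $p$ thanks to $\star$. If $p$ is not pure, some variable uses both \emph{true} and \emph{false} with positive frequency. Moving the same small amount from each of them to \emph{mixed} increases both coordinates of this variable. This gives a won play of the same ring that dominates $p$, and proves the first statement.

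For the second one, we check that no play in a ring of Player~$1$ dominates a pure payoff. A pure payoff of query ring $j$ is not covered in any other such ring, because of its tag. A pure payoff of a clause ring is not covered in a query ring, where both coordinates of $y_1$ are $0$. In the remaining cases, covering forces equality, since $(3,0)$ and $(0,3)$ are maximal in the convex hull of \emph{true}, \emph{false} and \emph{mixed}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose that the instance is true, with functions $f_j$. Index the histories that enter answer ring $j$ by the assignments $\alpha$ of $D_j$. After the history indexed by $\alpha$, Player~$0$ forever plays $\alpha$ on $D_j$ and the value $1-f_j(\alpha)$ on $y_j$. These plays cover the pure payoffs of query ring $j$. They also cover the encoding of every assignment that does not respect $f_j$. An assignment that falsifies the formula fails to respect some $f_j$. By Lemma~\ref{lem:pure}, we have a strong solution.

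Conversely, consider a solution. In the payoff of a play of answer ring $j$, the two coordinates of each variable of $D_j\cup\{y_j\}$ sum to at most $3$. So the play covers at most one of the $2^{|D_j|}$ pure payoffs of query ring $j$. Because of the tag, no other answer ring covers any of them. Hence the consistent plays of answer ring $j$ can be named $\rho_{j,\alpha}$, where $\rho_{j,\alpha}$ covers the encoding of $\alpha\in\{0,1\}^{D_j}$. Let $f_j(\alpha)=1$ if the payoff of $\rho_{j,\alpha}$ is $3$ in dimension $\neg y_j$, and $f_j(\alpha)=0$ otherwise.

Let $\nu$ respect all $f_j$. In answer ring $j$, only $\rho_{j,\alpha}$ with $\alpha=\nu|_{D_j}$ could cover the encoding of $\nu$. If $\nu(y_j)=1$, this play has payoff $0$ in dimension $y_j$. If $\nu(y_j)=0$, it has payoff less than $3$ in dimension $\neg y_j$. So the encoding of $\nu$ is not covered in any answer ring. By Lemma~\ref{lem:pure} it is not a pure payoff, which means that $\nu$ satisfies the formula.
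\end{proof}

\section{Undecidability Results}\label{sec:undec}

With mean-payoff objectives, the punishments that an offer makes necessary depend only on the vertices that it visits. For the other two payoffs they depend on the history. An offer can then create a new lost payoff, which calls for a further offer, and we use this to simulate a computation.

\begin{theorem}\label{thm:reach}
The SPS problem and the strong SPS problem are undecidable for weighted reachability SP games with $t=3$, even when $w_0$ is identically $0$.
\end{theorem}

\begin{theorem}\label{thm:disc}
For every fixed rational $\lambda\in(0,1)$, the SPS problem and the strong SPS problem are undecidable for discounted-sum SP games with $t=3$.
\end{theorem}

\subsection{Conservative Counter Machines}

Let $\unit1,\unit2,\unit3$ be the unit vectors of $\N^3$. A \emph{conservative machine} has finitely many states and transitions $\theta=(q,i,j,Z,q')$, where $i,j\in\{1,2,3\}$ and $Z\subseteq\{1,2\}\setminus\{i\}$. A \emph{configuration} is a pair $(q,n)$ of a state and a vector $n\in\N^3$, and its \emph{size} is $n_1+n_2+n_3$. The transition $\theta$ allows the \emph{step}
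\[
(q,n)\to(q',n-\unit i+\unit j)\qquad\text{if }n_i\ge1\text{ and }n_z=0\text{ for all }z\in Z.
\]
Steps preserve the size. A \emph{run} is a sequence of consecutive steps, starting from any configuration.

\begin{lemma}\label{lem:machine}
It is undecidable whether a conservative machine has an infinite run.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:machine}]
It is undecidable whether the configuration graph of a two-counter machine has a cycle, see~\cite{BCN02}. We recall the argument. Take a deterministic two-counter machine and add a third counter that is incremented at every step. When the machine halts, let it empty all counters and restart. Every cycle passes through a restart, so there is a cycle exactly when the original machine halts from empty counters. Now apply Minsky's simulation~\cite{Min67}, which stores three values $a,b,d$ as $2^a3^b5^d$ in one counter. It replaces each instruction by a routine that terminates from every configuration and leaves the second counter empty. Let each routine start by rejecting the value $0$. A factor coprime to $30$ has no effect on the simulation, so the existence of a cycle is preserved in both directions.

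We make a two-counter machine conservative by using counter $3$ as a reserve. An increment takes a unit from the reserve, a decrement returns one, and a zero test has $i=j=3$. A cycle gives an infinite run when the reserve is large enough. Conversely, an infinite run has constant size, so it repeats a configuration and gives a cycle.
\end{proof}

We assume that every state has an outgoing transition, since states without one can be deleted repeatedly.

\subsection{Undecidability of Weighted Reachability SP Games}

\subparagraph*{Encoding.}
Number the states $0,\dots,K-1$, and encode a configuration by
\[
\langle q,n\rangle=Kn+(q,K-q,0)\in\N^3 .
\]
This map is injective, and the coordinates of $\langle q,n\rangle$ sum to $K(n_1+n_2+n_3+1)$.

\subparagraph*{Arena.}
The vertex $v_0$ belongs to Player~$1$. It has a loop and an edge to a vertex of Player~$0$, from which Player~$0$ selects a transition $\theta=(q,i,j,Z,q')$ by moving to a vertex $u_\theta$ of his own. This vertex has a loop of weight $2K\unit k$ for each $k\notin Z$, and an edge to a vertex $u'_\theta$ of Player~$1$. From $u'_\theta$ there are two edges:
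\begin{itemize}
\item one to a sink $\top$, with weight $2\langle q,\unit i\rangle$;
\item one to a sink $\bot$, with weight $2\langle q',\unit j\rangle+(1,1,1)$.
\end{itemize}
These are the weights of Player~$1$, and all other weights are $0$. The three target sets of Player~$1$ are $\{\top,\bot\}$. The target set of Player~$0$ is $\{\top\}$ and $c=-1$, so a play is won exactly when it reaches $\top$.

Each time that Player~$1$ may leave $v_0$, a strategy has two ways to answer. It can loop forever in some $u_\theta$, which gives a lost play with infinite costs. Otherwise it \emph{proposes} a step $\gamma\to\gamma'$ of the machine, and any step can be proposed. A proposal yields a won play with costs $2\langle\gamma\rangle$ and a lost play with costs $2\langle\gamma'\rangle+(1,1,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
Let $\gamma_0\to\gamma_1\to\cdots$ be an infinite run. After $k$ loops at $v_0$, Player~$0$ proposes $\gamma_k\to\gamma_{k+1}$. The lost play of this proposal is dominated by the won play of the next one. The play that stays in $v_0$ is dominated by every won play. So this is a strong solution.

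Conversely, consider a solution. The play that stays in $v_0$ is lost and has infinite costs. It must be dominated, so some step is proposed. Let $\gamma\to\gamma'$ be a proposed step of minimal size. Its lost play is dominated. Since costs cannot decrease forever, it is dominated by a Pareto-optimal play, which is won. Hence some proposed step starts from a configuration $\gamma''$ with $2\langle\gamma''\rangle\le2\langle\gamma'\rangle+(1,1,1)$, that is, $\langle\gamma''\rangle\le\langle\gamma'\rangle$. By minimality, the size of $\gamma''$ is at least that of $\gamma'$. So the two encodings are equal and $\gamma''=\gamma'$. Every proposed step of minimal size is thus followed by another one, which gives an infinite run. We conclude by Lemma~\ref{lem:machine}.
\end{proof}

\subsection{Undecidability of Discounted-Sum SP Games}

This time a counter is not stored in a payoff. Its value is the \emph{number} of consistent histories that end in a given vertex and have so far collected the same weights as a distinguished play.

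\subparagraph*{Words and Bonuses.}
We label the edges by letters of an alphabet $\Sigma$ that consists of the transitions and of five letters $a,o,\#_1,\#_2,\#_3$. Number the letters $1,\dots,|\Sigma|$. An edge with letter number $d$ has weight $(b;d,-d,b)$, where $b=1$ on designated \emph{bonus} edges and $b=0$ elsewhere. We set $c=0$, so a play is won exactly when it takes a bonus edge.

Replacing each edge by a path of fixed length $\ell$, with the weight on its first edge, has the effect of replacing $\lambda$ by $\lambda^\ell$. We may thus assume that $\lambda|\Sigma|<1$. Then plays with different words have different values of $\mu_1=-\mu_2$, and their payoffs are incomparable. Since $\mu_3=\mu_0$, a strategy is a solution, and then a strong one, if and only if
\begin{equation}\label{eq:words}
\text{every lost consistent play has the same word as some won consistent play.}
\end{equation}

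\subparagraph*{Arena.}
There is a sink with a loop labelled $o$. The other vertices are as follows.
\begin{itemize}
\item For $k\in\{1,2,3\}$, the \emph{counter vertex} $c_k$ belongs to Player~$0$. It has loops labelled $a$, $o$, and $\theta$ for each transition $\theta=(q,i,j,Z,q')$ with $k\notin Z$. It also has an edge $\#_k$ to the sink. The bonus edges are the edges that leave a counter vertex with a label other than $a$.
\item The vertex $v_0$ belongs to Player~$0$. It has an edge $o$ to each state. For each $k$, it has an edge $a$ to a vertex of Player~$1$ with two edges labelled $a$, one back to $v_0$ and one to $c_k$.
\item Each state $q$ belongs to Player~$0$. For each transition $\theta=(q,i,j,Z,q')$, it has an edge $\theta$ to a vertex of Player~$1$ with three edges: $o$ to $q'$, $o$ to $c_j$, and $\#_i$ to the sink.
\end{itemize}
Given a strategy, exactly one consistent play avoids the counter vertices and the sink. We call it the \emph{main play}. It is lost, and so are the \emph{checks}, which are the plays that leave it by an edge $\#_i$. Every other consistent play leaves the main play for a counter vertex and is from then on controlled by Player~$0$ alone. We call such a play a \emph{token}.

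\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Consider an infinite run from $(q,n)$ with transitions $\theta_1,\theta_2,\dots$. Along the main play, Player~$0$ first creates $n_k$ tokens in each $c_k$ and one spare token in $c_3$. He then moves to $q$ and follows the run. Each token copies the word of the main play until it is spent. When the main play reads $\theta_m=(q,i,j,Z,q')$, one token in $c_i$ other than the spare one is spent: it reads $\theta_m$ and then $\#_i$. A new token is then created in $c_j$.

Apart from the spare token, the numbers of unspent tokens are the counter values of the run. So a token is always available in $c_i$, and no unspent token is in a vertex where it cannot read $\theta_m$. All tokens are won. Each check has the word of the token spent at that step, and the main play has the word of the spare token. Hence~\eqref{eq:words} holds.

Conversely, suppose that~\eqref{eq:words} holds. No won play has the word $a^\omega$. So the word of the main play has the form $a\dots a\,o\,\theta_1\,o\,\theta_2\,o\dots$, where the $\theta_m$ are consecutive transitions. Let $n^m_k$ be the number of consistent histories that end in $c_k$ and whose word is the prefix preceding $\theta_m$. Each of these histories has exactly one consistent continuation.

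Let $\theta_m=(q,i,j,Z,q')$. The check that follows $\theta_m$ has the same word as a won play. This play is a token that reads $\theta_m\#_i$ from $c_i$. So $n^m_i\ge1$, and one of the histories counted by $n^m_i$ stops following the main word. The histories in $c_z$ with $z\in Z$ also stop following it, because they cannot read $\theta_m$. Exactly one new history appears, in $c_j$. Therefore
\[
n^{m+1}\le n^m-\unit i+\unit j ,
\]
and, as $i\notin Z$, equality implies that $n^m_z=0$ for all $z\in Z$. The sum of the coordinates of $n^m$ cannot increase, so it is eventually constant. From then on equality holds at every step, and we obtain an infinite run. We conclude by Lemma~\ref{lem:machine}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that Stackelberg-Pareto synthesis has the same complexity for mean-payoff objectives as for reachability objectives, and that the value of the leader is computable. The proof replaces the finite set of witnesses by a description of the menus that a leader can offer, and the punishment games by a single least set of payoffs. For weighted reachability and for discounted sum, three objectives make the problem undecidable.

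Several questions remain. Our mean-payoff algorithm uses the strict objective $\mu_0>c$, which makes the sets $F_\tau$ closed. Corollary~\ref{cor:value} also decides the variant $\mu_0\ge c$ for every $c$ other than the value, but we do not know how to decide it at the value itself. We have not treated followers with limit-superior averages, or with both parity and mean-payoff objectives. The case of two objectives is open for weighted reachability and for discounted sum.

\begin{thebibliography}{99}

\bibitem{BGR21}
M.~Balachander, S.~Guha, and J.-F.~Raskin.
Fragility and robustness in mean-payoff adversarial Stackelberg games.
In \emph{CONCUR}, 2021.

\bibitem{BCN02}
V.~D.~Blondel, J.~Cassaigne, and C.~Nichitiu.
On the presence of periodic configurations in Turing machines and in counter machines.
\emph{Theoretical Computer Science}, 289(1):573--590, 2002.

\bibitem{BR15}
R.~Brenguier and J.-F.~Raskin.
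Pareto curves of multidimensional mean-payoff games.
In \emph{CAV}, 2015.

\bibitem{Bri26}
L.~Brice.
Equilibria in multiplayer graph games: An algorithmic study.
arXiv:2605.19954, 2026.

\bibitem{BRB23}
L.~Brice, J.-F.~Raskin, and M.~van den Bogaard.
Rational verification and checking for Nash and subgame-perfect equilibria in graph games.
arXiv:2301.12913, 2023.

\bibitem{BBR23}
T.~Brihaye, V.~Bruy\`ere, and G.~Reghem.
Stackelberg-Pareto synthesis with quantitative reachability objectives.
arXiv:2308.09443, 2023.

\bibitem{BFRT24}
V.~Bruy\`ere, B.~Fievet, J.-F.~Raskin, and C.~Tamines.
Stackelberg-Pareto synthesis.
\emph{ACM Transactions on Computational Logic}, 25(2):14:1--14:49, 2024.

\bibitem{BFGR26}
V.~Bruy\`ere, E.~Filiot, C.~Grandmont, and J.-F.~Raskin.
An automata-based approach to games with $\omega$-automatic preferences.
arXiv:2602.08549, 2026.

\bibitem{BGR24}
V.~Bruy\`ere, C.~Grandmont, and J.-F.~Raskin.
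As soon as possible but rationally.
In \emph{CONCUR}, 2024. We refer to the full version, arXiv:2403.00399.

\bibitem{BRT21}
V.~Bruy\`ere, J.-F.~Raskin, and C.~Tamines.
Stackelberg-Pareto synthesis.
In \emph{CONCUR}, 2021. Full version: arXiv:2102.08925.

\bibitem{CDEHR10}
K.~Chatterjee, L.~Doyen, H.~Edelsbrunner, T.~A.~Henzinger, and P.~Rannou.
Mean-payoff automaton expressions.
In \emph{CONCUR}, 2010.

\bibitem{CFGR16}
R.~Condurache, E.~Filiot, R.~Gentilini, and J.-F.~Raskin.
The complexity of rational synthesis.
In \emph{ICALP}, 2016.

\bibitem{FR75}
J.~Ferrante and C.~Rackoff.
A decision procedure for the first order theory of real addition with order.
\emph{SIAM Journal on Computing}, 4(1):69--76, 1975.

\bibitem{FGR20}
E.~Filiot, R.~Gentilini, and J.-F.~Raskin.
The adversarial Stackelberg value in quantitative games.
In \emph{ICALP}, 2020. arXiv:2004.12918.

\bibitem{FKL10}
D.~Fisman, O.~Kupferman, and Y.~Lustig.
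Rational synthesis.
In \emph{TACAS}, 2010.

\bibitem{Kop06}
E.~Kopczy\'nski.
Half-positional determinacy of infinite games.
In \emph{ICALP}, 2006.

\bibitem{KPV16}
O.~Kupferman, G.~Perelli, and M.~Y.~Vardi.
Synthesis with rational environments.
\emph{Annals of Mathematics and Artificial Intelligence}, 78(1):3--20, 2016.

\bibitem{May03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297:337--354, 2003.

\bibitem{Min67}
M.~L.~Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{PRA01}
G.~Peterson, J.~Reif, and S.~Azhar.
Lower bounds for multiplayer noncooperative games of incomplete information.
\emph{Computers \& Mathematics with Applications}, 41:957--992, 2001.

\bibitem{PR89}
A.~Pnueli and R.~Rosner.
On the synthesis of a reactive module.
In \emph{POPL}, 1989.

\bibitem{Vel15}
Y.~Velner.
Robust multidimensional mean-payoff games are undecidable.
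In \emph{FoSSaCS}, 2015.

\bibitem{VCDHRR15}
Y.~Velner, K.~Chatterjee, L.~Doyen, T.~A.~Henzinger, A.~Rabinovich, and J.-F.~Raskin.
The complexity of multi-mean-payoff and multi-energy games.
\emph{Information and Computation}, 241:177--196, 2015.

\bibitem{Wei88}
V.~Weispfenning.
The complexity of linear problems in fields.
\emph{Journal of Symbolic Computation}, 5:3--27, 1988.

\end{thebibliography}

\end{document}
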